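\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,setspace}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\begin{document}
\onehalfspacing

\title{Connectivity of Random Subgraphs by a Single Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of a theorem of Joos on sparse, possibly irregular graphs that satisfy a weak isoperimetric inequality.
The theorem states that if the expected number of isolated vertices in a random subgraph tends to $\lambda>0$,
then the probability that this subgraph is connected tends to $e^{-\lambda}$.
The proof rests on an elementary inequality for the connected sets of an arbitrary graph.
With it, one union bound excludes all components that contain at least two and at most half of the vertices.
\end{abstract}

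\section{Introduction}
Given a graph $G$ and $p\in(0,1)$, the random subgraph $G_p$ has all vertices of $G$ and keeps each edge with probability $p$, independently of the other edges.
For many host graphs, isolated vertices are the last obstacle to the connectivity of $G_p$.
Erd\H{o}s and R\'enyi \cite{er} discovered this for complete graphs.

The same holds for the Cartesian powers $H^n$ of a connected graph $H$.
The vertices of $H^n$ are the $n$-tuples of vertices of $H$,
and an edge joins two tuples that differ in just one coordinate and have adjacent entries there.
The hypercube $K_2^n$ was treated by Burtin \cite{burtin}, Erd\H{o}s and Spencer \cite{es}, and Bollob\'as \cite{bol}.
Clark \cite{clark} settled the cases $H=K_k$ and $H=K_{k,k}$, and Joos \cite{joos12} the case of regular $H$.

For arbitrary $H$, Joos \cite{joos} derived the result from a theorem that needs no product structure.
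For a set $S$ of vertices of a graph, the \textit{boundary} of $S$ consists of the edges with exactly one end in $S$, and $b(S)$ is their number.
Let $k\geq 2$ be an integer, and let $(G_n)_{n\geq1}$ be a sequence of connected graphs, where $G_n$ has minimum degree $\delta$ and maximum degree $\Delta$.
The sequence satisfies the \textit{basic conditions} if there are constants $\epsilon,\epsilon',c>0$ such that, for all large $n$,
\begin{enumerate}
\item $G_n$ has $k^n$ vertices,
\item $\delta\geq n$,
\item $\Delta/\delta\leq n^{1-\epsilon'}$,
\item $\Delta\leq n^c$, and
\item $b(S)\geq \epsilon\Delta|S|\left(1-\frac1n\log_k|S|\right)$ for all $S\subseteq V(G_n)$ with $n^{1-\epsilon'}\leq|S|\leq k^n/2$.
\end{enumerate}
We write $X_n$ for the number of isolated vertices of $(G_n)_p$.

\begin{thm}[Joos \cite{joos}]\label{main}
Suppose that $(G_n)_{n\geq1}$ satisfies the basic conditions, and that $p=p(n)$ is such that $\lambda_n=\mathbb{E}[X_n]$ tends to some $\lambda>0$. Then
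\begin{align*}
\lim_{n\to\infty}\mathbb{P}[(G_n)_p\text{ is connected}]=e^{-\lambda}.
\end{align*}
\end{thm}

\begin{coro}[Joos \cite{joos}]\label{powers}
Suppose that $H$ is a connected graph with degree sequence $d_1,\ldots,d_k$, where $k\geq2$,
and that $p=p(n)$ satisfies $\sum_{i=1}^k(1-p)^{d_i}=\lambda_n^{1/n}$ with $\lambda_n\to\lambda>0$. Then
\begin{align*}
\lim_{n\to\infty}\mathbb{P}[(H^n)_p\text{ is connected}]=e^{-\lambda}.
\end{align*}
\end{coro}

The difficulty in Theorem \ref{main} is to exclude components of order between $2$ and $k^n/2$.
The proof in \cite{joos} distinguishes three ranges of orders and splits the last range again by the size of the boundary.
It counts the candidate sets in three different ways, two of which use dominating sets.

Diskin and Krivelevich \cite{dk} gave a shorter argument for the hypercube; see also \cite{kriv}.
They exclude small components by counting trees, and then merge the large components with a second round of random edges, which is called sprinkling.
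Diskin and Geisler \cite{dg1,dg2} used this scheme for regular product graphs and for regular graphs whose small sets expand almost optimally, and remarked that it extends to $\Delta=O(\delta)$.
These results concern hitting times and do not contain Theorem \ref{main}.

Our proof treats all orders at once.
It uses no tree counting, dominating sets, sprinkling or factorial moments, and the only result it quotes is Jensen's inequality.
For each vertex $v$ we construct a random set that equals any given connected set $S\ni v$ with $2\leq|S|\leq k^n/2$ with probability at least $(1-p)^{b(S)/6}$.
These probabilities add up to at most $1$, and this is all the counting that the union bound needs.

Counting sets by sampling them is a known principle.
It underlies Kesten's bound on lattice animals \cite{kesten}, and Easo, Severo and Tassion \cite{est} applied it to cutsets by means of a random walk.
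The closest work in method is that of Hartarsky, Severo and Teixeira \cite{hst}.
Building on AI-generated proofs cited in their paper, they sample a cutset by a variant of Karger's contraction algorithm,
and they note that their bound locates the connectivity threshold of many regular graphs to first order.
Our contribution is a random set with no process to analyze:
every vertex selects a few of its edges, each edge is then flipped with a small probability, and we take the component of $v$.
From \cite{joos} we keep the division of the theorem into two lemmas and the idea of summing over a root $v$ with weight $(1-p)^{d(v)}$.

\section{Preliminaries}
All graphs are finite and simple.
The degree of a vertex $v$ in the host graph $G$ is $d(v)$, and $b(S)$ also refers to the host graph.
A set $S\subseteq V(G)$ is \textit{connected} if the induced subgraph $G[S]$ is connected.

The following inequality is the core of the proof.
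The graph $F$ used for it is the familiar random $m$-out subgraph; see for instance \cite{fj}.

\begin{lemma}\label{count}
Let $G$ be a graph with minimum degree $\delta\geq2$ and maximum degree $\Delta$.
For every vertex $v$ and every $m\in\{1,\ldots,\delta\}$,
\begin{align*}
\sum_{S\ni v,\ S\text{ connected}}\Delta^{-8m\,b(S)/\delta-4|S|/m}\leq1.
\end{align*}
\end{lemma}

\noindent
\textit{Proof:}
Let every vertex select $m$ distinct incident edges uniformly at random, and let $F$ be the spanning subgraph formed by the selected edges.
Every component of $F$ has more than $m$ vertices, and every edge of $G$ lies in $F$ with probability at most $2m/\delta$.
Next, \textit{flip} each edge of $G$ with probability $x=\Delta^{-2}$, independently of everything else.
A flipped edge is removed if it lies in $F$ and added otherwise.
Let $R$ be the vertex set of the component of $v$ in the resulting graph.

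Fix a connected set $S\ni v$ and condition on $F$.
Let $J$ be the set of edges of $F$ in the boundary of $S$.
A component of $F[S]$ either contains an end of an edge in $J$ or is a whole component of $F$.
Hence $F[S]$ has at most $|J|+|S|/m$ components.
As $G[S]$ is connected, we can make $F[S]$ connected by adding a set $A$ of at most $|J|+|S|/m$ further edges of $G[S]$.

At most $\Delta|S|$ edges of $G$ meet $S$.
If, among them, exactly those in $A\cup J$ are flipped, then $R=S$.
Therefore
\begin{align*}
\mathbb{P}[R=S\mid F]\geq x^{2|J|+|S|/m}(1-x)^{\Delta|S|}\geq x^{2|J|+2|S|/m},
\end{align*}
where the last step uses $(1-x)^{\Delta m}\geq(1-x)^{1/x}\geq\frac14\geq x$.
Since $\mathbb{E}[|J|]\leq 2m\,b(S)/\delta$, Jensen's inequality gives
\begin{align*}
\mathbb{P}[R=S]\geq x^{4m\,b(S)/\delta+2|S|/m}=\Delta^{-8m\,b(S)/\delta-4|S|/m}.
\end{align*}
The events $R=S$ are disjoint, and the lemma follows.
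$\Box$

\bigskip

The next result is needed only for Corollary \ref{powers}.

\begin{thm}[Tillich \cite{til}]\label{tillich}
For every connected graph $H$ on $k\geq2$ vertices there is a constant $c_H>0$ such that
$b(S)\geq c_H|S|(n-\log_k|S|)$ for all $n\geq1$ and all non-empty $S\subseteq V(H^n)$.
\end{thm}

\section{Results and Proofs}
Let $G_n$ and $p$ be as in Theorem \ref{main}, and let $n$ be large.
We write $G=G_n$, $N=k^n$ and $q=1-p=e^{-t}$.
From $\lambda_n=\sum_{v}q^{d(v)}\geq Nq^{\Delta}$ we get $t\Delta\geq\ln N-\ln\lambda_n$.
Since $\ln k>\frac12$, this and Condition 3 give
\begin{align}\label{t}
t\Delta\geq\frac n2\qquad\text{and}\qquad t\delta\geq\frac{n^{\epsilon'}}{2}.
\end{align}
In particular, $q^{\delta}$ tends to $0$ faster than every power of $1/n$.

We handle the isolated vertices one at a time, in the manner of Boppana and Spencer's proof of Janson's inequality \cite{bs}.

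\begin{lemma}\label{isolated}
$\displaystyle\lim_{n\to\infty}\mathbb{P}[X_n=0]=e^{-\lambda}$.
\end{lemma}

\noindent
\textit{Proof:}
List the vertices as $v_1,\ldots,v_N$ and put $a_i=q^{d(v_i)}$.
Let $P_i$ be the probability that none of $v_1,\ldots,v_i$ is isolated in $G_p$, so that $P_0=1$.
Let $Q_i$ be the probability that none of $v_1,\ldots,v_{i-1}$ is isolated in $G_p-v_i$.
The graph $G_p-v_i$ is independent of the edges at $v_i$, and hence $P_i=P_{i-1}-a_iQ_i$.

Deleting $v_i$ can create an isolated vertex only among its at most $\Delta$ neighbors in $G$,
and each of these is isolated in $G_p-v_i$ with probability at most $q^{\delta-1}$.
Thus $0\leq P_{i-1}-Q_i\leq\Delta q^{\delta-1}$, that is,
\begin{align*}
0\leq P_i-(1-a_i)P_{i-1}\leq a_i\Delta q^{\delta-1}.
\end{align*}
By induction on $i$, and then by Condition 4,
\begin{align*}
0\leq\mathbb{P}[X_n=0]-\prod_{i=1}^N(1-a_i)\leq\lambda_n\Delta q^{\delta-1}\leq\lambda_n\Delta q^{\delta/2}=o(1).
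\end{align*}
The product tends to $e^{-\lambda}$, because $\sum_ia_i\to\lambda$ and $\max_ia_i=q^\delta\to0$.
$\Box$

\begin{lemma}\label{middle}
$\displaystyle\lim_{n\to\infty}\mathbb{P}[\text{some component of }G_p\text{ has order in }[2,N/2]]=0$.
\end{lemma}

\noindent
\textit{Proof:}
Let $S$ be a set of $s$ vertices with $2\leq s\leq N/2$, and let $v_S$ be a vertex of smallest degree in $S$.
We first read off from the basic conditions that
\begin{align}\label{b}
b(S)\geq\frac32\,d(v_S)\qquad\text{and}\qquad b(S)\geq\frac{\gamma\Delta s}{n},
\end{align}
where $\gamma=\min\{\frac34,\epsilon\log_k2\}$.
If $s\leq n/4$, then by Condition 2 every vertex of $S$ has at least three quarters of its neighbors outside $S$.
So $b(S)\geq\frac34s\,d(v_S)$, and (\ref{b}) follows from $s\geq2$ and $d(v_S)\geq\delta\geq\Delta/n$.
If $s>n/4$, then Condition 5 gives $b(S)\geq\epsilon\Delta f(s)$ with $f(s)=\frac sn\log_k\frac Ns$.
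The second bound follows from $N/s\geq2$.
The first holds because $f$ is concave and both $f(n/4)$ and $f(N/2)$ tend to infinity.

Now let $m=\lceil n^{\epsilon'/2}\rceil$. Condition 3 forces $\epsilon'\leq1$, so $m\leq\delta$.
By (\ref{t}) and (\ref{b}), we have $1/\delta\leq2tn^{-\epsilon'}$ and $s\leq2t\,b(S)/\gamma$.
With Condition 4 we obtain, for large $n$ and uniformly in $S$,
\begin{align*}
\left(\frac{8m\,b(S)}{\delta}+\frac{4s}{m}\right)\ln\Delta
\leq\left(\frac{16m}{n^{\epsilon'}}+\frac{8}{\gamma m}\right)(c\ln n)\,t\,b(S)
\leq\frac{t\,b(S)}{6}.
\end{align*}
Let $\mathcal{S}$ be the family of connected sets $S$ with $2\leq|S|\leq N/2$.
For every vertex $v$, Lemma \ref{count} now yields
\begin{align}\label{sum}
\sum_{S\in\mathcal{S}:\ v\in S}q^{b(S)/6}\leq1.
\end{align}
A set $S\in\mathcal{S}$ spans a component of $G_p$ with probability at most $q^{b(S)}$,
and $\frac56b(S)\geq\frac54d(v_S)$ by (\ref{b}).
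Hence the probability in the lemma is at most
\begin{align*}
\sum_{S\in\mathcal{S}}q^{b(S)}
\leq\sum_{v}q^{5d(v)/4}\sum_{S\in\mathcal{S}:\ v_S=v}q^{b(S)/6}
\stackrel{(\ref{sum})}{\leq}\sum_vq^{5d(v)/4}
\leq\lambda_nq^{\delta/4}=o(1).
\end{align*}
$\Box$

\bigskip

\noindent
\textit{Proof of Theorem \ref{main}:}
If $G_p$ is connected, then $X_n=0$.
If $X_n=0$ and $G_p$ is not connected, then its smallest component has order in $[2,N/2]$.
By Lemma \ref{middle}, the probability that $G_p$ is connected is therefore $\mathbb{P}[X_n=0]-o(1)$,
and by Lemma \ref{isolated} this tends to $e^{-\lambda}$.
$\Box$

\bigskip

\noindent
\textit{Proof of Corollary \ref{powers}:}
We follow \cite{joos}.
The graph $H^n$ has $k^n$ vertices.
The degree of a tuple is the sum of the degrees of its entries, so it lies between $n$ and $kn$.
Thus Conditions 1--4 hold for large $n$ with $\epsilon'=\frac12$ and $c=2$,
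and Theorem \ref{tillich} gives Condition 5 with $\epsilon=c_H/k$.
Finally, $\mathbb{E}[X_n]=\big(\sum_{i=1}^k(1-p)^{d_i}\big)^n=\lambda_n$, so Theorem \ref{main} applies.
$\Box$

\section{Conclusion}
Joos \cite{joos} conjectured that Conditions 3--5 can be relaxed, and Diskin and Geisler \cite{dg2} gave an answer for regular graphs.
Our argument gives one for irregular graphs if we choose $F$ differently.
Let $G_n$ have any order $N$ and minimum degree $\delta\geq2$.
Then Theorem \ref{main} remains true when the basic conditions are replaced by
\begin{align*}
\Delta\ln\Delta=o(\delta\ln N)\qquad\text{and}\qquad
b(S)\geq\max\left\{\frac32\,d(v_S),\frac{|S|}{\Delta}\right\}\ \text{ whenever }2\leq|S|\leq\frac N2.
\end{align*}
The basic conditions imply these two, by Conditions 1--4 and (\ref{b}).

To prove this, note that $N\to\infty$, so $t\Delta\geq\ln N-\ln\lambda_n$ gives $t\delta/\ln\Delta\to\infty$.
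Hence $\Delta q^{\delta/2}\to0$, and the proof of Lemma \ref{isolated} still applies.
It remains to establish (\ref{sum}), since the union bound after it is unchanged.

Nash-Williams \cite{nw} and Tutte \cite{tutte} proved that every $2r$-edge-connected graph has $r$ edge-disjoint spanning trees,
and Karger \cite{karger} used such trees to count cuts.
Our graph is $\delta$-edge-connected, so it has $\lfloor\delta/2\rfloor\geq\delta/3$ of them.
In the proof of Lemma \ref{count}, let $F$ be a uniformly random one of these trees and let $x=\Delta^{-3}$.
For $S\in\mathcal{S}$ with $v\in S$, the graph $F[S]$ now has at most $|J|$ components, and $\mathbb{E}[|J|]\leq3b(S)/\delta$.
Moreover, $(1-x)^{1/x}\geq x$ gives $(1-x)^{\Delta|S|}\geq x^{|S|/\Delta^2}\geq x^{b(S)/\delta}$.
For large $n$ it follows that
\begin{align*}
\mathbb{P}[R=S]\geq x^{7b(S)/\delta}=\Delta^{-21b(S)/\delta}\geq q^{b(S)/6},
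\end{align*}
and summing over $S$ gives (\ref{sum}).

\end{document}
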